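\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{The optimal integrability condition in the energy quantization for biharmonic and polyharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spaces of tension fields for which approximate biharmonic maps in dimension $4$, extrinsic or intrinsic, satisfy the energy identity in every closed target. A rearrangement invariant space has this property if and only if it is contained in $L\log^aL$ for every $a$, and in that case there are no necks either. In particular no single Zygmund class suffices. The same criterion holds for harmonic maps of surfaces and for extrinsic polyharmonic maps in the critical dimension. The positive part applies to a general class of scaling invariant Lagrangians, including the intrinsic polyharmonic ones.
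\end{abstract}

\section*{Introduction}

Let $N$ be a smooth closed submanifold of $\R^K$, let $P(y)$ be the orthogonal projection onto $T_yN$, and let $B_1$ be the unit ball of $\R^n$, where $n=2m$. For $m=1$ the Dirichlet energy of a map $u:B_1\to N$ is invariant under dilations, and its critical points are the harmonic maps. For $m=2$ the same invariance is shared by
$$\frac12\int|\Delta u|^2\,dx\qquad\hbox{and}\qquad\frac12\int|P(u)\Delta u|^2\,dx,$$
whose critical points are the {\it extrinsic} and the {\it intrinsic biharmonic maps}.

We treat these problems together with their higher order versions. Call {\it polynomial of weight $w$} a finite sum of terms
$$c(u)\,\partial^{\alpha_1}u^{i_1}\cdots\partial^{\alpha_l}u^{i_l},\qquad c\in C_c^\infty(\R^K),\quad 1\le|\alpha_j|\le m,\quad \sum_j|\alpha_j|=w .$$
The number $l$ is the number of {\it factors} of the term. We consider
\begin{equation}\label{E}
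E(u)=\int\Big(\frac12|\nabla^mu|^2+L_0(u)\Big)dx,
\end{equation}
where $L_0$ is a polynomial of weight $n$ whose terms have at least three factors. The choice $L_0=0$ gives the {\it extrinsic polyharmonic maps}. Up to null Lagrangians, (\ref{E}) also covers both biharmonic energies and the intrinsic polyharmonic energies (see \cite[Section 3.2]{dLG}). For $m\ge2$ one may add $\int u^*\Omega$, for any $n$-form $\Omega$. The size of a map is measured by
$$\En(u,U)=\int_U\sum_{j=1}^m|\nabla^ju|^{n/j}\,dx,$$
which for $m=2$ is $\int_U(|\nabla^2u|^2+|\nabla u|^4)$.

\begin{defi}
A map $u\in W^{m,2}(U,N)$ has {\rm tension} $f\in L^1(U,\R^K)$ if $dE(u)[\phi]=\int f\cdot\phi$ for every compactly supported $\phi\in W^{m,2}\cap L^\infty$ with $\phi\in T_uN$ almost everywhere. A {\rm bubble} is a nonconstant continuous map $\omega:\R^n\to N$ with zero tension, finite energy $\En$, and a limit $\omega(\infty)$ at infinity.
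\end{defi}

By mollification, it is equivalent to test with $\phi=P(u)\psi$ for smooth $\psi$.

A sequence with bounded energy can lose compactness by forming bubbles. Laurain and Rivi\`ere \cite{LaR} showed that for biharmonic maps the bubbles account for all the lost energy when the tension is bounded in $L^p$, $p>1$. Our first result replaces $L^p$ by a logarithmic condition, adds uniform convergence, and holds in every order.

\begin{thm}\label{th1}
For every $M>0$ there is $a=a(M,N,E)$ with the following property. Let $u_k\in W^{m,2}(B_1,N)$ have tension $f_k$. Assume that $\En(u_k,B_1)\le M$ and that, for some $M'$,
\begin{equation}\label{hyp}
\int_{B_r(x)\cap B_1}|f_k|\le M'|\log r|^{-a}\qquad\hbox{for all $k$, $x$ and }r\le\tfrac12 .
\end{equation}
Then, along a subsequence, $u_k$ converges weakly to a continuous map $u_\infty$, and there are
\begin{enumerate}
\item[i)] points $a_k^1,\dots,a_k^l$ converging in $B_1$ and scales $\lambda_k^1,\dots,\lambda_k^l\to0$, with
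$\lambda_k^i/\lambda_k^j+\lambda_k^j/\lambda_k^i+|a_k^i-a_k^j|/\lambda_k^i\to\infty$ for $i\ne j$,
\item[ii)] bubbles $\omega^1,\dots,\omega^l$, where $\omega^i$ is the weak limit of $u_k(a_k^i+\lambda_k^i\,\cdot)$,
\end{enumerate}
such that
\begin{equation}\label{dec}
u_k-u_\infty-\sum_{i=1}^l\Big(\omega^i\Big(\frac{\cdot-a_k^i}{\lambda_k^i}\Big)-\omega^i(\infty)\Big)\longrightarrow0\quad\hbox{in }W^{m,2}_{loc}\cap L^\infty_{loc}(B_1).
\end{equation}
In particular, for $t<1$ close to $1$, we have the energy identity
\begin{equation}\label{ei}
\lim_k\En(u_k,B_t)=\En(u_\infty,B_t)+\sum_{i=1}^l\En(\omega^i,\R^n).
\end{equation}
If $f_k\rightharpoonup f$ in $L^1$, then $u_\infty$ has tension $f$.
\end{thm}

Condition (\ref{hyp}) holds if $f_k$ is bounded in $L\log^aL$, that is, if $\int|f_k|\log^a(2+|f_k|)$ is bounded. To see this, split the integral according to whether $|f_k|\le1/r$.

The exponent $a$ depends on the energy, and one would expect a universal exponent, perhaps $a=1$, to be enough. Our second result shows that there is none.

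\begin{thm}\label{th2}
Let $E$ be the extrinsic energy of any order $m\ge1$, or the intrinsic biharmonic energy. Let $D\ge0$ be an integer and let $r_k\to0$ be positive. After passing to a subsequence of $(r_k)$, there are a smooth closed manifold $N$ and smooth maps $u_k:\overline B_1\to N$ with bounded energy, whose tension fields satisfy
\begin{equation}\label{small}
\|f_k\|_{L^1}+r_k^n\|f_k\|_{L^\infty}\le C|\log r_k|^{-2^D},
\end{equation}
and for which (\ref{ei}) and the uniform convergence in (\ref{dec}) both fail along every subsequence. In particular $f_k$ is bounded in $L\log^{2^D}L$.
\end{thm}

Together the two theorems give a complete criterion.

\begin{cor}\label{cor}
Let $E$ be as in Theorem \ref{th2} and let $X$ be a rearrangement invariant Banach function space on $B_1$. The following are equivalent.
\begin{enumerate}
\item[a)] For every $N$, every sequence with bounded energy and tension bounded in $X$ has a subsequence satisfying (\ref{ei}).
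\item[b)] The same holds with (\ref{dec}) in place of (\ref{ei}).
\item[c)] $X\subset L\log^aL$ for every $a>0$.
\end{enumerate}
\end{cor}

For instance, the Orlicz space of $t\exp\big((\log\log(3+t))^2\big)$ satisfies c) and lies in no $L^p$ with $p>1$.

\medskip
Besides \cite{LaR}, energy identities for biharmonic maps into general targets were proved by Hornung and Moser \cite{HM} for exact intrinsic solutions, and by Wang and Zheng \cite{WZ} for extrinsic ones with tension in $L^p$. Liu and Yin \cite{LY} proved the absence of necks for exact solutions. Ai and Yin \cite{AY} obtained both properties for exact extrinsic polyharmonic maps. For harmonic maps the case $p>1$ is due to Wang, Wei and Zhang \cite{WWZ}; see also C.~Wang \cite{W} for Morrey bounds of power type, and Parker \cite{Pa} for a counterexample in $L^1$. When the target is a round sphere, a bound in $L\log L$ gives the energy identity, by Li and Zhu \cite{LZ} for $m=1$ and by Breiner and Lamm \cite{BL} for $m=2$. The case $D=0$ of Theorem \ref{th2} shows that these two results do not extend to general targets. To our knowledge, for intrinsic polyharmonic maps with $m\ge3$, Theorem \ref{th1} is new even when $f_k=0$. An extension to polyharmonic maps was anticipated in \cite{LaR}.

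As in \cite{LaR}, the radial energy of a neck is controlled by a Poho\v zaev identity. Here, however, $x\cdot\nabla u$ cannot be integrated against $f$, and we only prove an approximate identity. We carry it through the bubble tree by induction on the energy, losing a power at each step. An induction with such a loss was used for the Hopf differential in \cite{WWZ}. The local estimates use Coulomb frames and Lorentz spaces in the manner of \cite{He,LR,GS}, and the neck estimate is a three annulus argument, as in \cite{QT,LY,AY}.

Theorem \ref{th2} shows that the loss of powers really occurs. A neck of speed $\gamma$, in the variable $\log|x|$, unbalances the bubble at its end by an amount $\gamma^2$. We compensate this with two smaller bubbles, attached through necks of speed of order $\gamma^2$, and then repeat. After $D$ generations the imbalance left for the tension is $\gamma^{2^{D+1}}$. That a single bubble can sustain a long neck in a suitable target was observed for $\alpha$-harmonic maps by Li and Wang \cite{LW}.

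We assume that $N$ is smooth, whereas \cite{LaR} is stated for $C^3$ targets. We do not determine the least exponent $a$ for a given $N$ and $M$.

Section \ref{s1} rewrites the equation and Section \ref{s2} contains the small energy estimates. The main estimate on annuli is in Section \ref{s3}. Theorem \ref{th1} is proved in Section \ref{s4}, and Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{s5}. Two lemmas used in Section \ref{s3} are proved in Sections \ref{s6} and \ref{s7}.

\section{The equation in normal form}\label{s1}

We use the scaling invariant quantities
$$[v]_U=\sum_{j=1}^m\|\nabla^jv\|_{L^{n/j}(U)},\qquad[v]^w_U=\sum_{j=1}^m\|\nabla^jv\|_{L^{n/j,\infty}(U)},\qquad\|v\|_{*,U}=\|v\|_{L^\infty(U)}+[v]_U .$$
On a fixed ball, $\|\cdot\|_*$ is equivalent to the norm of the algebra $W^{m,2}\cap L^\infty$. If $R$ is a polynomial of weight $w\le n$ with at least $l$ factors in each term, and $[u],[v]$ are bounded, H\"older's inequality gives
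\begin{equation}\label{hol}
\|R(u)\|_{L^{n/w}}\le C[u]^l,\qquad\|R(u)-R(v)\|_{L^{n/w}}\le C\|u-v\|_* .
\end{equation}
We extend $P$ smoothly to $\R^K$, write $P$ for $P(u)$, and set $P^\perp=I-P$. The first variation of $E$ is
\begin{equation}\label{dE}
dE(u)[\phi]=\int\nabla^mu\cdot\nabla^m\phi+\sum_{j=0}^m\int G_j(u)\cdot\nabla^j\phi ,
\end{equation}
where $G_j$ has weight $n-j$ and at least two factors, and $G_0$ has at least three.

\begin{prop}
If $u$ has tension $f$, then for all compactly supported $\psi\in W^{m,2}\cap L^\infty$,
\begin{equation}\label{nf}
\int\nabla^mu\cdot\nabla^m\psi=\int f\cdot P\psi+\sum_{j=0}^m\int R_j(u)\cdot\nabla^j\psi,
\end{equation}
where $R_j$ has weight $n-j$ and at least two factors. In particular, if $[u]\le1$,
\begin{equation}\label{nf2}
\Big|\int\nabla^mu\cdot\nabla^m\psi\Big|\le\big(\|f\|_{L^1}+C[u]^2\big)\|\psi\|_* .
\end{equation}
\end{prop}

\begin{proof}
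Differentiating $P^\perp\nabla u=0$ shows that $P^\perp\nabla^mu$ is a polynomial of weight $m$ with at least two factors. Write $\psi=P\psi+P^\perp\psi$. Use (\ref{dE}) for the first part, and Leibniz' rule and this remark for the second.
\end{proof}

Extending $f$ by zero, we set
$$\mu(r)=\sup_x\int_{B_r(x)}|f|,\qquad\kappa(r)=\sum_{i\ge0}\mu(2^{-i}r),\qquad\eta(r)=\sum_{i\ge0}\kappa(2^{-i}r)^{1/2}.$$
The map $u(x_0+\lambda\,\cdot)$ has tension $\lambda^nf(x_0+\lambda\,\cdot)$, so rescaling replaces these functions by their values at $\lambda r$. Under (\ref{hyp}) with $a>3$,
\begin{equation}\label{eta}
\kappa(r)\le C|\log r|^{1-a},\qquad\eta(r)\le C|\log r|^{(3-a)/2}.
\end{equation}

For a smooth compactly supported vector field $X$, a change of variables gives
$$S(u;X):=\frac d{dt}\Big|_{t=0}E\big(u\circ(\mathrm{id}+tX)\big)=\sum_{j=1}^m\int S_j(u)\cdot\nabla^jX .$$
Here $S_j$ has weight $n+1-j$. Its terms have two factors if they come from $|\nabla^mu|^2$, and at least three otherwise. Since $E$ is invariant under translations and dilations, the integrand vanishes wherever $X$ is locally of the form $cx+b$.

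Let $A_\rho(z)=B_{2\rho}(z)\setminus B_\rho(z)$ and $A_\rho=A_\rho(0)$. Fix a radial function $\chi\in C_c^\infty(B_2,[0,1])$ equal to $1$ near $\overline B_1$. The {\it Poho\v zaev quantity}
$$H(\rho)=S\big(u;\chi(x/\rho)\,x\big)$$
is then an integral over $A_\rho$, and it is defined as soon as $u$ is defined there.

Finally, put $\Lp=(-\Delta)^m$. In the variable $t=\log|x|$, and on spherical harmonics of degree $l$, one has
\begin{equation}\label{cyl}
|x|^n\Lp=\prod_{j=0}^{m-1}\big((l+2j)^2-\partial_t^2\big).
\end{equation}
Let $s$ be a smooth radial function, constant on $B_1$ and equal to $\log|x|$ outside $B_2$. We have $\int s''s'\,dt=\frac12$, and $\int s^{(2i)}s'\,dt=0$ for $i\ge2$. Hence, with $c_n=|S^{n-1}|\prod_{j=1}^{m-1}4j^2$,
\begin{equation}\label{vir}
\int\Lp s\;(x\cdot\nabla s)\,dx=-\frac{c_n}2,\qquad\Lp\log|x|=-c_n\delta_0 .
\end{equation}

\section{Preliminaries}\label{s2}

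We need the following form of Uhlenbeck's gauge theorem.

\begin{thm}[{\cite[Theorem 2.4]{dLG}}]\label{gauge}
If $\Omega\in W^{m-1,2}(B_1,so_K\otimes\Lambda^1\R^n)$ has sufficiently small norm, there is $Q\in W^{m,2}(B_{1/2},SO_K)$ such that $\Omega'=Q^TdQ+Q^T\Omega Q$ satisfies $d^*\Omega'=0$ and
$$\|dQ\|_{W^{m-1,2}(B_{1/2})}+\|\Omega'\|_{W^{m-1,2}(B_{1/2})}\le C\|\Omega\|_{W^{m-1,2}(B_1)}.$$
\end{thm}

It yields an $\eps$-regularity theorem in which $f$ enters only through $\kappa$.

\begin{thm}\label{ereg}
There are $\eps_0\in(0,1)$ and $C$ such that, if $u$ has tension $f$ and $[u]_{B_r(x)}\le\eps_0$, then for $0<\theta\le\frac12$,
$$[u]_{B_{\theta r}(x)}+\osc_{B_{\theta r}(x)}u\le C\big(\theta^{7/8}[u]_{B_r(x)}+\kappa(r)\big).$$
\end{thm}

\begin{proof}
We may take $B_r(x)=B_1$. Put $\epsilon=[u]_{B_1}$ and $\kappa=\kappa(1)$.

\step{Step 1: a frame.}
Apply Theorem \ref{gauge} to the antisymmetric form $\Omega=P\,dP+P^\perp dP^\perp$, and set $e=PQ$, $e'=P^\perp Q$. Then
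$$ee^T=P,\qquad\Omega'=e^Tde+e'^Tde',\qquad P\,de=e\,\Omega',\qquad d\Omega'=de^T\wedge de+de'^T\wedge de'.$$
In this proof, derivatives of $Q$ also count as factors. By the Sobolev--Lorentz embedding, a factor of order $j$ has norm at most $C\epsilon$ in $L^{n/j,2}(B_{1/2})$. So a polynomial of weight $m$ with at least two factors has norm at most $C\epsilon^2$ in $L^{2,1}$.

For $m\ge2$ this applies to $\nabla^{m-2}d\Omega'$. Since $d^*\Omega'=0$, interior estimates give $\|\nabla^{m-1}\Omega'\|_{L^{2,1}(B_{1/4})}\le C\epsilon$. For $m=1$ the same bound is Wente's estimate in $L^{2,1}$ \cite[Chapter 3]{He}, because $d\Omega'$ is a sum of Jacobians. Differentiating $P\,de=e\,\Omega'$, we obtain
\begin{equation}\label{fr}
\|P\nabla^me\|_{L^{2,1}(B_{1/4})}\le C\epsilon .
\end{equation}

\step{Step 2: decay of the weak norm.}
Let $v=e^Tdu$ and $\delta=\epsilon[u]^w_{B_1}+\mu(1)$. Take $\psi\in C_c^\infty(B_{1/4})$ with $\|\nabla^m\psi\|_{L^{2,1}}\le1$. Then $\psi$ is bounded in $L^\infty$ and $\nabla^j\psi$ in $L^{n/j,1}$, for $1\le j\le m$.

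Expand $dE(u)[e\psi]$ by (\ref{dE}), splitting $\nabla^me=P\nabla^me+P^\perp\nabla^me$ in the term where all derivatives fall on $e$. We get $\int\nabla^{m-1}v\cdot\nabla^m\psi$, the term $\int\nabla^mu\cdot(P\nabla^me)\psi$, and integrals of products of total weight $n$. Each of these products contains a factor $\nabla^ju$, together with either a derivative of $\psi$ and at least one more factor, or $\psi$ and at least two more factors. Measure $\nabla^ju$ in $L^{n/j,\infty}$. H\"older's inequality in Lorentz spaces and (\ref{fr}) give
$$\Big|\int\nabla^{m-1}v\cdot\nabla^m\psi\Big|\le C\delta .$$

Moreover $dv=(P\,de)^T\wedge du$. Hence on $B_{1/4}$ we have $\|\nabla^{m-2}dv\|_{L^{2,\infty}}\le C\delta$ if $m\ge2$, and $\|dv\|_{L^1}\le C\delta$ if $m=1$, by (\ref{fr}). Since $-\Delta=dd^*+d^*d$, it follows that
$$|\langle\Delta^mv,\psi\rangle|\le C\delta\|\nabla^{m+1}\psi\|_{L^{2,1}}\qquad\hbox{for all }\psi\in C_c^\infty(B_{1/4}).$$
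By duality, $\Delta^mv=\mathrm{div}^{m+1}G$ on $B_{1/4}$ with $\|G\|_{L^{2,\infty}}\le C\delta$.

Extend $G$ by zero and convolve $\mathrm{div}^{m+1}G$ with the fundamental solution of $\Delta^m$. The estimates for Riesz potentials and singular integrals show that the result $v_1$ satisfies $\|\nabla^{j-1}v_1\|_{L^{n/j,\infty}}\le C\delta$ for $1\le j\le m$. The difference $v-v_1$ is polyharmonic, so its $C^m(B_{1/8})$ norm is at most $C([u]^w_{B_1}+\delta)$. As $du=ev$, we conclude that
$$[u]^w_{B_\theta}\le C(\theta+\epsilon)[u]^w_{B_1}+C\mu(1)\qquad\hbox{for }\theta\le\tfrac18 .$$

Fix a dyadic $\theta_0$, and then $\eps_0$, such that $C(\theta_0+\eps_0)\le\theta_0^{7/8}$. Iterating around any $y\in B_{1/2}$, we get
$$\sum_{i\ge j}[u]^w_{B_{\theta_0^i/2}(y)}\le C\big(\theta_0^{7j/8}\epsilon+\kappa\big).$$
By Poincar\'e's inequality, $[u]^w_B$ bounds the mean oscillation of $u$ on $B$. A telescoping sum therefore proves the theorem with $[u]^w$ in place of $[u]$ on the left.

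\step{Step 3: the strong norm.}
Let $B$ be a ball with $4B\subset B_1$, and put $b=[u]_{4B}$. After rescaling, test (\ref{nf2}) with $\zeta^2(u-\bar u)$, where $\zeta$ is a cutoff between $B$ and $2B$ and $\bar u$ is the mean of $u$ on $2B$. By Step 2, $\|u-\bar u\|_{*,2B}\le C(b+\kappa)$. Also $\|u-\bar u\|_{W^{m-1,2}(2B)}\le C[u]^w_{2B}$. Hence
$$\|\nabla^mu\|^2_{L^2(B)}\le C(\kappa+b^2)(b+\kappa)+Cb\,[u]^w_{2B}.$$
By Sobolev's inequality, for every $\sigma>0$,
$$[u]_B\le\big(\sigma+C\eps_0^{1/2}\big)[u]_{4B}+C_\sigma\big([u]^w_{4B}+\kappa\big).$$
Given a ball $B'\subset B_1$, let $\Sigma=\sup\{[u]_B:8B\subset B'\}$. If $8B\subset B'$, then $4B$ is covered by $C(n)$ balls of half the radius of $B$, all admissible in this supremum. For $\sigma$ and $\eps_0$ small we get $\Sigma\le\frac12\Sigma+C([u]^w_{B'}+\kappa)$. Thus $[u]_{B'/8}\le C([u]^w_{B'}+\kappa)$, and Step 2 and a covering finish the proof.
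\end{proof}

\begin{lemma}\label{diff}
Let $B'\Subset B$ be balls. Let $u,\tilde u$ have tension $f,\tilde f$ on $B$, with $[u]_B,[\tilde u]_B\le1$. Then $w=u-\tilde u$ satisfies
$$\|w\|_{*,B'}^2\le C\|w\|_{*,B}^{2-1/m}\|w\|_{L^\infty(B)}^{1/m}+C\big(\|f\|_{L^1}+\|\tilde f\|_{L^1}\big)\|w\|_{L^\infty(B)} .$$
\end{lemma}

\begin{proof}
Put $b=\|w\|_*^{1-1/m}\|w\|_\infty^{1/m}$, the norms being taken on $B$. By the Gagliardo--Nirenberg inequality, $\|\nabla^jw\|_{L^{n/j}}\le Cb$ for $0\le j<m$. Subtract the two equations (\ref{nf}) and take $\psi=\zeta^2w$, with $\zeta$ a cutoff between $B'$ and $B$. The commutators with $\zeta$ and the terms with $j<m$ are at most $Cb\|w\|_*$, by (\ref{hol}). So is the term with $j=m$, because $R_m$ has weight $m$ and at least two factors, and thus contains only derivatives of order less than $m$.
\end{proof}

\section{Uniform estimate in annular regions}\label{s3}

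The following two lemmas are proved in Sections \ref{s6} and \ref{s7}. In both, $u$ has tension $f$.

\begin{lemma}\label{ann}
There are $\eps_1>0$ and $C$ such that, if $\En(u,B_R\setminus B_r)\le\eps_1$ and $|H(\rho)|\le h$ for all $\rho\in[r,R/2]$, then for all such $\rho$,
$$[u]_{A_\rho}\le C\Big((\rho/R)^{3/4}+(r/\rho)^{3/4}+h^{1/2}+\kappa(R)\Big).$$
\end{lemma}

\begin{lemma}\label{poh}
If $[u]_{B_r(x)}\le\eps_0$ and $X\in C_c^\infty(B_{r/4}(x),\R^n)$, then
$$|S(u;X)|\le C\kappa(r)^{1/2}\sum_{j=0}^mr^{j-1}\|\nabla^jX\|_{L^\infty}.$$
\end{lemma}

From now on we fix $\eps\le\eps_1$ so small that $\En(u,U)\le2\eps$ implies $[u]_U\le\eps_0$. In the next theorem the inner ball may contain any configuration of bubbles.

\begin{thm}\label{EN}
For every $M$ there are $\theta\in(0,1]$ and $C$ such that, if $u$ has tension $f$ on $B_R$ and
$$\En(u,B_R)\le M,\qquad\En(u,B_R\setminus B_r)\le\eps,$$
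then for $r\le\rho\le R/2$,
$$[u]_{A_\rho}\le C\Big((\rho/R)^{3/4}+(r/\rho)^{3/4}+\eta(R)^\theta\Big).$$
\end{thm}

\begin{proof}
Let $\eta$ be any positive number with $\eta\ge\eta(R)$. We may assume that $\eta$ is small and that $10r\le\rho\le R/100$, since otherwise the estimate is trivial. If $\En(u,B_R)\le2\eps$ it follows from Theorem \ref{ereg}. We therefore assume that $\En(u,B_R)>2\eps$, and that the theorem holds for $M-\eps$ with an exponent $\theta'$.

\step{Step 1: choice of the center.}
Let $B_\lambda(y)$ be a ball of least radius such that $\En(u,B_R\setminus B_\lambda(y))\le\eps$. Then $0<\lambda\le r$. This ball meets $B_r$, since otherwise the total energy would be at most $2\eps$; so $|y|\le2r$. By minimality, every ball in $B_R$ of radius less than $\lambda$ carries energy at most $M-\eps$.

Translate and rescale so that $y=0$ and $\lambda=1$. The map is then defined on $B_{R'}$, where $R'=R/(2\lambda)\ge500$, and $\En(u,B_{R'}\setminus B_1)\le\eps$. The original annulus $A_\rho$ is covered by three dyadic annuli around $y$ of comparable radius. By Lemma \ref{ann} on $B_{R'/4}\setminus B_4$, it suffices to bound $|H|$ on $[4,R'/8]$ by a positive power of $\eta$.

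If $4\le t\le t'\le2t\le R'/4$, then $H(t')-H(t)=S(u;X)$ with $X$ supported in $B_{4t}\setminus B_t$. Lemma \ref{poh} and a partition of unity bound this difference by $C\kappa(t)^{1/2}$. Summing over dyadic scales gives $|H(t)-H(4)|\le C\eta$. It remains to estimate $H(4)$.

\step{Step 2: choice of a scale.}
Let $J=\lceil M/\eps\rceil$ and $I=2J^2$. For a small $\tau>0$, to be fixed below, put $s_i=\eta^{20^i\tau}$ for $0\le i\le I$, and $\delta=s_I$.

Call $x\in\overline B_8$ {\it bad} if $\En(u,B_\delta(x))>\eps$. Bad points lie in $B_2$. A maximal $2\delta$-separated set $Z$ of bad points has at most $J$ elements. There is $i<I$ such that
\begin{itemize}
\item no distance between two points of $Z$ lies in $[s_{i+1},s_i)$;
\item $\En(u,B_{s_i}(z)\setminus B_{s_{i+1}}(z))\le\eps$ for all $z\in Z$.
\end{itemize}
Indeed, the first condition excludes at most $J^2/2$ values of $i$, and the second at most $J^2$.

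Write $s=s_i$ and $t=s^{10}$, so that $s_{i+1}=s^{20}$. Let $Z'$ be a maximal $s$-separated subset of $Z$. Every bad point is within $3s^{20}<t$ of $Z'$. The induction hypothesis applies on $B_s(z)$ for $z\in Z'$, and gives
\begin{equation}\label{ind}
[u]_{A_t(z)}\le C\big(s^{27/4}+\eta^{\theta'}\big).
\end{equation}

\step{Step 3: cutting out the bad points.}
Decompose
$$\chi(x/4)\,x=X_0+\sum_{z\in Z'}X_z,\qquad X_z=\chi\big((x-z)/t\big)\,x .$$
The support of $X_0$ contains no bad point. Cover it by $C\delta^{-n}$ balls of radius $\delta/4$ centered on it. Lemma \ref{poh} and a partition of unity give $|S(u;X_0)|\le C\delta^{-n-1}\eta$.

The field $X_z$ equals $x$ on $B_t(z)$, so $S(u;X_z)$ is an integral over $A_t(z)$. Since $|\nabla^jX_z|\le Ct^{-j}$, (\ref{hol}) and (\ref{ind}) yield
$$|S(u;X_z)|\le Ct^{-1}[u]^2_{A_t(z)}\le C\big(s^{7/2}+\delta^{-10}\eta^{2\theta'}\big).$$
Choose $\tau$ so small that $20^I\tau(n+1)\le\frac12$ and $10\cdot20^I\tau\le\theta'$. Then
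$$|H(4)|\le C\big(\eta^{1/2}+\eta^{3\tau}+\eta^{\theta'}\big),$$
which completes the induction.
\end{proof}

\begin{cor}\label{neck}
In the setting of Theorem \ref{EN}, assume that $R\le\frac14$ and that $f$ satisfies (\ref{hyp}) with $a=3+4/\theta$. Then for $T\ge8$ and $U=B_{R/T}\setminus B_{Tr}$,
$$[u]_U+\osc_Uu\le C\big(T^{-3/4}+|\log(R/T)|^{-1}\big).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{EN} with $\min(R,\sqrt\rho)$ in place of $R$. By (\ref{eta}),
$$[u]_{A_\rho}\le C\big((\rho/R)^{3/4}+(r/\rho)^{3/4}+|\log\rho|^{-2}\big).$$
By Theorem \ref{ereg}, $\osc_{A_\rho}u$ obeys the same bound. Now sum over dyadic $\rho$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}

We take $a$ from Corollary \ref{neck}, and we pass to subsequences freely.

\step{Step 1: convergence away from finitely many points.}
Let $v_k$ be either $u_k$ or a rescaling of $u_k$ at scales tending to zero. The energy densities of $v_k$ converge to a measure. Let $Z$ be the finite set of its atoms of mass at least $\eps$. Off $Z$, the maps $v_k$ are locally equicontinuous by Theorem \ref{ereg} and (\ref{eta}). By Lemma \ref{diff} they converge there, locally in $\|\cdot\|_*$, to a map $v$.

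If the tension fields converge weakly in $L^1_{loc}$, the equation passes to the limit off $Z$. It then holds across $Z$, because there are cutoffs $0\le\zeta_i\le1$, equal to $1$ near $Z$, with supports shrinking to $Z$ and $[\zeta_i]\to0$.

In the rescaled case $v$ therefore has zero tension on $\R^n$, and it is continuous by Theorem \ref{ereg}. Theorem \ref{EN} with $R\to\infty$ gives $[v]_{A_\rho}\le C_v\,\rho^{-3/4}$ for large $\rho$, so $v$ has a limit at infinity. Thus $v$ is a constant or a bubble.

In the other case, $v=u_\infty$ is continuous at each $z\in Z$. To see this, fix a small $R$ with $\En(u_\infty,B_R(z))<\eps$. Apply Corollary \ref{neck} to $u_k$ on $B_R(z)\setminus B_r(z)$, and let $k\to\infty$ and then $r\to0$.

\step{Step 2: decomposition on shrinking balls.}
We claim the following. Let $R_k\to0$ and $r_k=o(R_k)$, and suppose that
$$\En(u_k,B_{R_k}(x_k))\le M_1\le M,\qquad\En(u_k,B_{R_k}(x_k)\setminus B_{r_k}(x_k))\to0 .$$
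Then there are a constant $p$ and finitely many bubbles as in i) and ii), with $|a_k^i-x_k|+\lambda_k^i=o(R_k)$, such that
$$\Big\|u_k-p-\sum_i\Big(\omega^i\Big(\frac{\cdot-a_k^i}{\lambda_k^i}\Big)-\omega^i(\infty)\Big)\Big\|_{*,B_{R_k/2}(x_k)}\to0 .$$

If the energy on $B_{R_k}(x_k)$ is at most $2\eps$, Theorem \ref{ereg} gives $[u_k]_{B_{r_k}(x_k)}\to0$, and then gives the claim with no bubble.

Otherwise, assume the claim for $M_1-\eps$, and choose a minimal ball $B_{\lambda_k}(y_k)$ as in Step 1 of the proof of Theorem \ref{EN}. The maps $u_k(y_k+\lambda_k\,\cdot)$ converge off a finite set $Z$ to a map $\omega$, which is a constant or a bubble. We use Corollary \ref{neck} on $B_{R_k/2}(y_k)\setminus B_{\lambda_k}(y_k)$, and Theorem \ref{ereg} at distances comparable to $R_k$ from $y_k$, where the energy tends to zero. They give
$$\lim_{T\to\infty}\limsup_{k\to\infty}\|u_k-\omega(\infty)\|_{*,B_{R_k/2}(x_k)\setminus B_{T\lambda_k}(y_k)}=0 .$$
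Hence, if $\delta_k\to0$ slowly enough, $u_k-\omega((\cdot-y_k)/\lambda_k)$ tends to zero in $\|\cdot\|_*$ on
$$B_{R_k/2}(x_k)\setminus\bigcup_{z\in Z}B_{\delta_k^2\lambda_k}(y_k+\lambda_kz).$$
By minimality of $\lambda_k$, each ball $B_{\delta_k\lambda_k}(y_k+\lambda_kz)$ satisfies the hypotheses of the claim with $M_1-\eps$. The terms of its decomposition tend to zero in $\|\cdot\|_*$ outside the concentric ball of half the radius. Comparing on the overlap shows that its constant is $\omega(z)$. Adding these decompositions to $\omega((\cdot-y_k)/\lambda_k)$ proves the claim with $p=\omega(\infty)$.

\step{Step 3: conclusion.}
Let $Z$ be the concentration set of $u_k$, and let $\delta_k\to0$ slowly. Apply Step 2 on the balls $B_{\delta_k}(z)$, $z\in Z$, and glue to $u_\infty$ in the same way. This gives (\ref{dec}). By i), the terms of (\ref{dec}) concentrate on asymptotically disjoint sets, and (\ref{ei}) follows.\hfill$\square$

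\section{Proof of Theorem \ref{th2}}\label{s5}

We first construct the maps and then fit the target to them. For a vector valued function $Y$ put
$$\Q(Y)=\sum_\alpha\Lp Y^\alpha\,\nabla Y^\alpha .$$
Let $A=\{1\le|x|\le2\}$. Call a smooth vector field $q$ {\it balanced} if it is supported in $A$, is equivariant under the coordinate reflections, and satisfies $\int q\cdot x\,dx=0$. Let $\pi:\R^n\to S^n\subset\R^{n+1}$ be the inverse stereographic projection.

\begin{lemma}\label{car}
If $q$ is balanced and small in $C^1$, there is a diffeomorphism $\Phi$ of $S^n$, close to the identity in $C^n$, such that $\Q(\Phi\circ\pi)=-q$. If $q$ stays bounded in $C^\infty$, so does $\Phi$.
\end{lemma}

\begin{proof}
Let $J_\pi$ be the Jacobian of $\pi$. We have $\Lp(\phi\circ\pi)=J_\pi\,(\mathcal P\phi)\circ\pi$, where $\mathcal P$ is the conformally covariant operator of order $n$ on $S^n$. Its eigenvalue on spherical harmonics of degree $l$ is $l(l+1)\cdots(l+n-1)$; see \cite{Be}. So the equation reads $\mathcal P\Phi\cdot d\Phi=-\tilde q$, where $\pi^*\tilde q=q/J_\pi$.

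Let $\mathfrak c$ be the space of conformal vector fields of $S^n$. The left side is always $L^2$-orthogonal to $\mathfrak c$, by the conformal invariance of $\int\Phi\cdot\mathcal P\Phi$. So is $\tilde q$, because averaging a conformal field of $\R^n$ over the coordinate reflections leaves a multiple of $x$.

Write $\Phi=(\mathrm{id}+V)/|\mathrm{id}+V|$ with $V$ tangent. At $V=0$ the left side vanishes, and its linearization is the tangential part of $\mathcal PV-n!\,V$. This operator is elliptic and self-adjoint, and its kernel contains $\mathfrak c$. Conversely, let $V$ be in the kernel. After subtracting the gradient of a linear function, which lies in $\mathfrak c$, we may assume that $V$ has mean zero as a map into $\R^{n+1}$. Then $\int V\cdot(\mathcal P-n!)V=0$ forces $V$ to be linear, and a linear tangent field is a rotation. So the kernel is $\mathfrak c$, and the inverse function theorem from $C^{n,1/2}\cap\mathfrak c^\perp$ to $C^{0,1/2}\cap\mathfrak c^\perp$ gives $\Phi$.

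The equation prescribes the tangential part of $\mathcal P\Phi$. Since $|\Phi|=1$, the normal part is of order $n-1$ in $\Phi$. Schauder estimates give the higher bounds.
\end{proof}

We omit the index $k$, which is large, and treat the extrinsic energy first. Set
$$\gamma=|\log r_k|^{-1/2},\qquad\lambda=\gamma^{2^{D+1}},\qquad\lambda_j=r_k\lambda^{j-D}\quad(0\le j\le D).$$
Then $\lambda_0\to0$ and $\gamma^2|\log\lambda_0|\to1$.

\step{Step 1: balancing one neck by two slower ones.}
Let $s$ be as in (\ref{vir}), and put
$$p=(\tfrac12,0,\dots,0),\qquad y(x)=x_1\chi(x),\qquad G(x)=\log|x-p|-\log|x+p| .$$
The function $\Lp y$ is supported in $A$, and $\int\Q(y)\cdot x=0$ by scaling invariance. Moreover $x\cdot\nabla G=p\cdot\nabla(\log|x-p|+\log|x+p|)$. So (\ref{vir}) gives
$$\int\Lp y\;(x\cdot\nabla G)\,dx=c_n\,p\cdot\big(\nabla y(p)+\nabla y(-p)\big)=c_n .$$

Let $T_0=e^{i\gamma s}$, with values in $S^1\subset\R^2$. By (\ref{cyl}), $\Lp T_0$ is normal to $S^1$ outside $A$. So $\Q(T_0)$ is supported in $A$, and it is $O(\gamma^2)$ in $C^\infty$. Define inductively
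$$\sigma_{j+1}=-\frac1{c_n}\int\Q(T_j)\cdot x\,dx,\qquad T_{j+1}=\sigma_{j+1}s .$$
Then $\sigma_1=O(\gamma^2)$ and, by (\ref{vir}), $\sigma_{j+1}=\sigma_j^2/2$ for $j\ge1$. Hence $\Q(T_D)=O(\lambda)$. By the choice of $\sigma_{j+1}$, the fields
$$q_j=\Q(T_j)+\Lp y\;\nabla(y+\sigma_{j+1}G)\quad(0\le j<D),\qquad q_D=0,$$
are balanced. They are bounded in $C^\infty$.

Fix a large $R_0$, independent of $k$, and let $\Sigma$ be the sphere of radius $R_0$ in $\R^{n+1}$. Lemma \ref{car}, applied to $q_j/R_0^2$, provides maps $W^j=R_0\,\Phi_j\circ\pi$ into $\Sigma$ with $\Q(W^j)=-q_j$. Outside $A$, the vector $\Lp W^j$ is normal to $\Sigma$. On $A$ we have $\Lp W^j\cdot W^j\ge c>0$, because $\Phi_j$ is close to the identity in $C^n$.

\step{Step 2: the tree.}
Let $\nu$ run over the words of length $j=|\nu|\le D$ in the letters $\pm$. Put
$$x_\emptyset=0,\qquad x_{\nu\pm}=x_\nu\pm\lambda_jp,\qquad\xi_\nu=\frac{x-x_\nu}{\lambda_j},\qquad A^\nu=\{x:\xi_\nu\in A\}.$$
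The annuli $A^\nu$ are pairwise disjoint. Define
$$W_\nu=W^j(\xi_\nu),\qquad Y_*=T_0(x/\lambda_0),\qquad Y_\nu=y(\xi_\nu)+\sigma_{j+1}\big(s(\xi_{\nu+})-s(\xi_{\nu-})\big)\quad(j<D).$$
Since $\sigma_1\log\lambda\to0$, we have $|Y_\nu|\le3$. Let $\Gamma\subset\R^2$ be a smooth closed curve containing the segment $[-4,4]\times\{0\}$. We regard $Y=(Y_*,(Y_\nu))$ as a map into $\mathcal S=S^1\times\prod_{|\nu|<D}\Gamma$. Let $\tau$ be the part of $\Lp Y$ tangent to $\mathcal S$.

The function $\Lp Y_\nu$ is supported in $A^\nu\cup A^{\nu+}\cup A^{\nu-}$. On $A^\nu$ we have $Y_\nu=(y+\sigma_{j+1}G)(\xi_\nu)$. On $A^{\nu\pm}$, the function $Y_\nu$ is the sum of a constant, of $\pm T_{j+1}(\xi_{\nu\pm})$, and of a polyharmonic function which is $O(\lambda)$ in $C^\infty$ in the variable $\xi_{\nu\pm}$. Consequently $\tau$ vanishes outside $\bigcup A^\nu$. On $A^\nu$, in the variable $\xi_\nu$, the map $Y$ is bounded in $C^\infty$ and
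\begin{equation}\label{bal}
\Q(Y)+\Q(W_\nu)=O(\lambda).
\end{equation}

Set $u=(Y,(W_\nu))$. The energy of $W_\nu$ is bounded by scaling invariance. That of $Y_\nu$ is at most $C+C\sigma_{j+1}^2|\log\lambda|$, and that of $Y_*$ is at most $C\gamma^2|\log\lambda_0|$. So $\En(u,B_1)$ is bounded.

\step{Step 3: a target for each $k$.}
Let $\beta(t)=\frac12\sin2t$. Define $F_\nu$ on $\mathcal S\times\Sigma$ by
$$F_\nu(z,W_\nu(x))=\beta\Big(-\frac{\tau(x)\cdot(z-Y(x))}{\Lp W_\nu(x)\cdot W_\nu(x)}\Big)\qquad\hbox{for }x\in A^\nu,$$
and by $F_\nu(z,w)=0$ if $w\notin W_\nu(A^\nu)$. The quotient is unchanged when computed in the variable $\xi_\nu$. Hence $F_\nu$ is smooth, and bounded in $C^\infty$ uniformly in $k$. Let $N_k$ be the image of the embedding
$$\Psi:\mathcal S\times\prod_\nu\Sigma\to\R^K,\qquad\Psi(z,(w_\nu))=\big(z,((1+F_\nu(z,w_\nu))w_\nu)\big).$$
Since $F_\nu(Y,W_\nu)=0$ everywhere, $u=\Psi(Y,(W_\nu))$ takes values in $N_k$. The size of its tension at $x$ is comparable to that of the covector $\zeta=\Lp u\cdot d\Psi$.

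For $\dot z$ tangent to $\mathcal S$, the definition of $F_\nu$ gives
$$\zeta(\dot z)=\tau\cdot\dot z+\sum_\nu(\partial_zF_\nu\cdot\dot z)\,\Lp W_\nu\cdot W_\nu=0 .$$
If $x\notin A^\nu$, then $\zeta$ vanishes on the factor $\Sigma$ of index $\nu$, because $F_\nu=0$ near the point in question and $\Lp W_\nu\perp\Sigma$. So the tension vanishes outside $\bigcup A^\nu$. If $x\in A^\nu$, only the factor of index $\nu$ remains. It is spanned by the vectors $\partial_iW_\nu$, and
$$\zeta(\partial_iW_\nu)=\Lp u\cdot\partial_iu=\big(\Q(Y)+\Q(W_\nu)\big)_i .$$
By (\ref{bal}), $|f|\le C\lambda\,\lambda_j^{-n}$ on $A^\nu$. Since $\lambda=|\log r_k|^{-2^D}$ and $\lambda_j\ge r_k$, this is (\ref{small}).

\step{Step 4: the intrinsic case.}
Let $m=2$. Take $T_0=\gamma s$ instead, and repeat Steps 1 and 2. Regard the components of $Y$ as elements of $\R/2\pi\Z$, and $W_\nu$ as a map into $\R^5/4R_0\Z^5$. Then $u$ takes values in a flat torus with coordinates $(z,(w_\nu))$ and metric $g_0$. We let $N_k$ be this torus with a metric
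$$g=g_0+\sum_\nu\psi_\nu(z,w_\nu)\,|dw_\nu|^2,$$
where $\psi_\nu$ and $d\psi_\nu$ vanish along $u$.

The intrinsic energy is $\frac12\int|\Delta u+\Gamma_g(u)(\nabla u,\nabla u)|_g^2$, and the Christoffel symbols $\Gamma_g$ vanish along $u$. Differentiating $d\psi_\nu(u)=0$ gives $\nabla^2\psi_\nu(\partial_iu,\cdot)=0$. It follows that the tension is the covector
$$\zeta=\Delta^2u-\frac12\sum_\nu|\nabla W_\nu|^2\,\nabla^2\psi_\nu(\Delta u,\cdot),$$
and that $\zeta(\partial_iu)=\Q(u)_i$.

Fix $\nu$, and put $\ell=|w_\nu|-R_0$ and $\alpha=d\ell(\Delta W_\nu)=-|\nabla W_\nu|^2/R_0$, which never vanishes. Near $\ell=0$ take $\psi_\nu=\ell\,b(z,w_\nu)+\ell^2c(w_\nu)$, with $b$ and $c$ homogeneous of degree $0$ in $w_\nu$. Define
$$b(z,W_\nu(x))=\frac2{\alpha|\nabla W_\nu|^2}\sum_i\Delta^2Y^i(x)\,\sin\big(z^i-Y^i(x)\big)\qquad\hbox{for }x\in A^\nu,$$
and $b=0$ elsewhere. Along $u$ we have
$$\nabla^2\psi_\nu(\Delta u,\cdot)=\alpha\,db+\big(2\alpha c+db(\Delta u)\big)d\ell .$$
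Thus $\zeta$ vanishes in the $z$ directions. We define $c(W_\nu(x))$ by requiring that $\zeta$ vanish on the radial direction $W_\nu(x)$, that is,
$$\tfrac12|\nabla W_\nu|^2\big(2\alpha c+db(\Delta u)\big)=\Delta^2W_\nu\cdot W_\nu/R_0 .$$
Outside $A^\nu$ this gives $c=-R_0^{-2}\,\mathcal P\Phi_j\cdot\Phi_j/|d\Phi_j|^4$, which is smooth also at the point corresponding to $x=\infty$. By scaling invariance, $b$ and $c$ are bounded in $C^\infty$ uniformly in $k$. Multiply $\psi_\nu$ by a fixed cutoff in $\ell$, so that $|\psi_\nu|\le\frac12$.

As in Step 3, $\zeta$ vanishes outside $\bigcup A^\nu$. On $A^\nu$ its only nonzero components are $\zeta(\partial_iW_\nu)=\Q(u)_i$. So (\ref{small}) follows again from (\ref{bal}).

\step{Step 5: a single target.}
Let $F^k$ denote the family $(F_\nu)$, or $(\psi_\nu)$, which defines $N_k$. Choose disjoint arcs $I_k$ of a circle, points $t_k\in I_k$, and functions $\chi_k\in C_c^\infty(I_k,[0,1])$ equal to $1$ near $t_k$. Since $F^k$ is bounded in $C^\infty$, we can extract and relabel a subsequence so that $F^k\to F^\infty$ and $\|\chi_k(F^k-F^\infty)\|_{C^k}\le2^{-k}$. Then
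$$F=F^\infty+\sum_k\chi_k(t)\,(F^k-F^\infty)$$
is smooth. Taking the product with the circle, it defines a closed manifold $N$ by the formula of Step 3 or Step 4. In the intrinsic case we embed $N$ isometrically by Nash's theorem. Near $t=t_k$, the manifold $N$ is the product of $N_k$ with an arc. Hence $u_k=(u,t_k)$ has bounded energy and the same tension as $u$.

\step{Step 6: the neck.}
On $\{\lambda_0^{3/4}<|x|<\lambda_0^{1/4}\}$ we have $|\nabla u_k|\le o(1)/|x|$. So every blow-up limit taken in this region is constant. It follows that $u_\infty$ and any rescaled bubble have energy and oscillation tending to zero on
$$U_k=\{\lambda_0^{2/3}<|x|<\lambda_0^{1/3}\}.$$
On the other hand, the first circle coordinate of $u_k$ equals $(|x|/\lambda_0)^{i\gamma}$ on $U_k$. Its $m$-th derivative has size at least $c\gamma|x|^{-m}$, so
$$\En(u_k,U_k)\ge c\gamma^2|\log\lambda_0|\ge c/2 .$$
It also covers the whole circle, since $\gamma|\log\lambda_0|\to\infty$. This excludes uniform convergence in (\ref{dec}). By lower semicontinuity, $B_t\setminus U_k$ carries in the limit at least the right side of (\ref{ei}). So (\ref{ei}) fails as well.\hfill$\square$

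\begin{proof}[Proof of Corollary \ref{cor}]
Inclusions between Banach function spaces are continuous. So c) implies b) by Theorem \ref{th1}, and b) implies a).

Let $\varphi(t)$ be the norm in $X$ of the indicator function of a set of measure $t$. By \cite[Chapter 2]{BS},
$$\int_0^tf^*\le\frac t{\varphi(t)}\|f\|_X,\qquad\|f\|_X\le\frac{\varphi(t)}t\max\big(\|f\|_{L^1},\,t\|f\|_{L^\infty}\big).$$
If $t/\varphi(t)=O(|\log t|^{-b})$ for every $b$, the first inequality gives c). Otherwise there are $D$ and $t_k\to0$ with $t_k/\varphi(t_k)\ge|\log t_k|^{-2^D}$. Apply Theorem \ref{th2} with $r_k^n=t_k$. By the second inequality, $f_k$ is bounded in $X$, so a) fails.
\end{proof}

\section{A lemma on annuli with small energy}\label{s6}

\begin{proof}[Proof of Lemma \ref{ann}]
We first show that there are an integer $L$ and $\eps_1>0$ such that
\begin{equation}\label{three}
[u]_{A_\rho}\le\frac12\max_{|i|\le L}2^{-3|i|/4}[u]_{A_{2^i\rho}}+L\big(h^{1/2}+\kappa(R)\big)
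\end{equation}
whenever $2^Lr\le\rho\le2^{-L-1}R$. Suppose that this fails for $L=k$, $\eps_1=1/k$ and maps $u_k$, rescaled so that $\rho=1$. Then $t_k=[u_k]_{A_1}$ is positive and tends to zero, and
$$[u_k]_{A_{2^i}}\le2^{1+3|i|/4}\,t_k\quad(|i|\le k),\qquad h_k^{1/2}+\kappa_k(R_k)\le t_k/k .$$
By Theorem \ref{ereg}, for suitable constants $p_k$, the functions $w_k=(u_k-p_k)/t_k$ are bounded in $\|\cdot\|_*$ on compact subsets of $\R^n\setminus\{0\}$. Let $w$ be a weak limit. By (\ref{nf2}),
$$\int\nabla^mw_k\cdot\nabla^m\psi=o(1)\|\psi\|_*$$
for $\psi$ supported in a fixed compact subset. So $\Lp w=0$. Taking $\psi=\zeta(w_k-w)$, with $\zeta$ a cutoff, shows that $w_k\to w$ strongly in $W^{m,2}_{loc}$. Hence $[w]_{A_1}=1$ and $[w]_{A_{2^i}}\le2^{1+3|i|/4}$ for all $i$.

By (\ref{cyl}), the coefficients of $w$ on spherical harmonics are combinations of $1$, $\log|x|$ and nonzero integer powers of $|x|$. The first two occur only in degree $0$. The growth bound excludes the powers, so $w=p+b\log|x|$ with $b\ne0$.

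In $H_k(1)/t_k^2$, the terms with at least three factors tend to zero. So this quantity converges to the value of $H(1)$ for the function $w$ and the functional $\frac12\int|\nabla^mw|^2$. To compute this value we may replace $\log|x|$ by a rescaling of $s$, plus a constant, which agrees with it on $A_1$. By (\ref{vir}) it equals $-c_n|b|^2/2\neq0$. This contradicts $|H_k(1)|\le h_k\le t_k^2/k^2$, and proves (\ref{three}).

Now let $g(\rho)=(\rho/R)^{3/4}+(r/\rho)^{3/4}+h^{1/2}+\kappa(R)$, so that $g(2^i\rho)\le2^{3|i|/4}g(\rho)$. Let $\Sigma$ be the supremum of $[u]_{A_\rho}/g(\rho)$ over $[r,R/2]$; it is finite. Where (\ref{three}) applies, the quotient is at most $\frac12\Sigma+L$. Elsewhere $g\ge2^{-L-1}$, so the quotient is at most a constant. Hence $\Sigma\le C$.
\end{proof}

\section{Approximate Poho\v zaev identities}\label{s7}

\begin{proof}[Proof of Lemma \ref{poh}]
We may assume that $B_r(x)=B_1$ and $\|X\|_{C^m}\le1$. Since $|S(u;X)|\le C$, we may also assume that $\kappa(1)$ is small. It suffices to prove that $|S(u;X)|\le C\delta^{1/2}$ for every small positive $\delta\ge\kappa(1)$.

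For $|h|\le\delta$, the translate $u(\cdot+h)$ has tension $f(\cdot+h)$. By Theorem \ref{ereg}, $w=u(\cdot+h)-u$ satisfies $\|w\|_{L^\infty(B_{1/2})}\le C\delta^{7/8}$. Suppose that $\|w\|_*\le C\delta^{\alpha}$ on a ball contained in $B_{1/2}$, with $0\le\alpha\le\frac78$. Then Lemma \ref{diff} gives the same bound on any smaller concentric ball, with the exponent
$$\Big(1-\frac1{2m}\Big)\alpha+\frac1{2m}\cdot\frac78 .$$
Starting from $\alpha=0$, finitely many steps give
$$\|u(\cdot+h)-u\|_{*,B_{1/3}}\le C\delta^{3/4}.$$

Let $\varrho_\delta$ be a standard mollifier supported in $B_\delta$. We have
$$u*\varrho_\delta-u=\int\big(u(\cdot-h)-u\big)\varrho_\delta(h)\,dh,\qquad\nabla(u*\varrho_\delta)=\int\big(u(\cdot-h)-u\big)\nabla\varrho_\delta(h)\,dh .$$
Let $\Pi$ be the nearest point projection onto $N$. The smooth map $v=\Pi(u*\varrho_\delta)$ therefore satisfies, on $B_{1/3}$,
$$\|v-u\|_*\le C\delta^{3/4},\qquad\|\nabla v\|_*\le C\delta^{-1/4}.$$
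Put $\psi=X\cdot\nabla v$. It is tangent to $N$ along $v$, so $S(v;X)=dE(v)[P(v)\psi]$. By (\ref{hol}) and (\ref{dE}),
\begin{align*}
|S(u;X)-S(v;X)|&\le C\|u-v\|_*\le C\delta^{3/4},\\
\big|dE(v)[P(v)\psi]-dE(u)[P(u)\psi]\big|&\le C\|u-v\|_*\|\psi\|_*\le C\delta^{1/2}.
\end{align*}
Finally, $|dE(u)[P(u)\psi]|=|\int f\cdot P(u)\psi|\le C\delta^{3/4}$. Adding the three estimates proves the lemma.
\end{proof}

\end{document}
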